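# The joint law of the degrees in degree-based network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olhede and Wolfe approximated the law of one degree in the random graph with edge probabilities $\pi_i\pi_j$. We determine the joint law of all the degrees, in their model and in a much larger class. It is the product of the marginals, an explicit Gaussian factor and a parity factor. The error is $O(M^{-1/4})$, where $M$ is the expected number of edges, at every density and for arbitrarily uneven weights. This rate is optimal in total variation among approximations built from the marginals and the covariance matrix. We also find how many degrees are asymptotically independent, for both deterministic and random weights.

## 1. Introduction and results

Consider a random graph on $[n]$ with independent edge indicators $A_{ij}\sim\mathrm{Bernoulli}(p_{ij})$. Let $d$ be its degree vector, $P$ the law of $d$, and $Q_i$ the Poisson–binomial law of $d_i$. Write
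$$v_{ij}=p_{ij}(1-p_{ij}),\qquad \lambda_i=\mathbb E d_i,\qquad \sigma_i^2=\sum_{j\ne i}v_{ij},\qquad \Sigma=\operatorname{Cov}(d).$$

### Previous work

Olhede and Wolfe [OW] take $p_{ij}=\pi_i\pi_j$. Their main theorems concern a single degree. Their Theorem 3.1 gives a Poisson approximation for power-law weights. Their Theorem 4.1 gives a relative-error formula for i.i.d. weights with a smooth positive density. They name joint behaviour as an important next step.

The strongest known results on the joint law come from asymptotic enumeration.

* For $G(n,p)$, McKay and Wormald [MW2] and Liebenau and Wormald [LW] proved a model based on independent binomials, at all densities.
* Counts of graphs with irregular degrees are known in sparse ranges [MW1, GW] and for degrees of order $n$ [BH]. Isaev and McKay [IM] cover average degree at least any fixed power of $n$, provided all degrees have the same order.
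* For arbitrary degree sequences, Mehrdad [M] determines the count up to a factor $\exp(O(n\log^2n))$.

A count determines $P$ when the log-odds are additive (the $\beta$-model), which is not the case for $\pi_i\pi_j$.

Stein's method gives joint approximations for small sets of degrees, for example $o(\sqrt n)$ of them in $G(n,c/n)$ [ZXR]. For random weights there are central limit theorems for the empirical degree distribution [DDS, LL], but these do not give the joint law.

### Assumption

Fix $\delta\in(0,1)$. Let $\pi_i\in(0,1]$, $\pi(S)=\sum_{i\in S}\pi_i$ and $L=\pi([n])$.

> **(H)** We have $p_{ij}\le\pi_i\pi_j/\delta$ for all $i\ne j$. There is a set $V_0$ with $\pi(V_0)\ge\delta L$ such that $v_{ij}\ge\delta\pi_i\pi_j$ whenever $j\in V_0$ and $i\ne j$.

Constants $c,C$ depend only on $\delta$, and $L$ is assumed large in terms of $\delta$. Then
$$\tfrac12\delta^2\pi_iL\le\sigma_i^2\le\lambda_i\le\pi_iL/\delta,$$
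so the expected number of edges has order $L^2$. There is no lower bound on the weights.

The model of [OW] satisfies (H) whenever the weights that are at most $1-\delta$ carry a $\delta$-fraction of $L$. So do degree-corrected models $p_{ij}=\pi_i\pi_jK_{ij}$ with arbitrary $K_{ij}$ bounded away from $0$ and $1$. So do $\beta$-models whose parameters are bounded above.

### New results

Let
$$\Lambda(k)=\frac{\prod_i\sigma_i}{\sqrt{\det\Sigma}}\exp\Big(\frac12\sum_i\frac{(k_i-\lambda_i)^2}{\sigma_i^2}-\frac12(k-\lambda)^{\mathsf T}\Sigma^{-1}(k-\lambda)\Big).$$
Define regression coefficients by $\sum_{l<i}\Sigma_{jl}\beta_{il}=v_{ij}/\sigma_i^2$ for $j<i$, and put $\theta_i(k)=\sum_{j<i}\beta_{ij}(k_j-\lambda_j)$. Then
$$P^*(k)=\prod_{i=1}^nQ_i(k_i)\,\frac{\big(1+\theta_i(k)(k_i-\lambda_i)/2\big)^2}{1+\sigma_i^2\theta_i(k)^2/4}$$
is a probability law that can be sampled one coordinate at a time. Let $\mathcal E$ be the set of integer vectors with even sum.

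**Theorem 1 (all degrees).** Under (H):

(a) $\displaystyle \mathbb E\min\Big\{1,\Big|\frac{2\Lambda(d)\prod_iQ_i(d_i)}{P(d)}-1\Big|\Big\}\le CL^{-1/2}.$

(b) $d_{\rm TV}\big(P,P^*(\cdot\mid\mathcal E)\big)\le CL^{-1/2}$.

(c) For arbitrarily large $L$ there are two models, both satisfying (H) with $\delta=2/9$ and having the same $Q_i$ and $\Sigma$, whose degree laws are at total variation distance at least $cL^{-1/2}$.

Thus $P(k)\sim2\Lambda(k)\prod_iQ_i(k_i)$ outside a set of vanishing probability, as soon as the expected number of edges diverges. For the $\beta$-model this counts the graphs with a typical degree sequence, however irregular. Part (c) shows that the rate in (b) cannot be improved. The theorem concerns typical sequences, so it does not replace the uniform estimates of [LW, IM] in the ranges they cover.

**Theorem 2 (independence).** Under (H), the law $P_S$ of $(d_i)_{i\in S}$ satisfies
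$$d_{\rm TV}\Big(P_S,\bigotimes_{i\in S}Q_i\Big)\le C\big(\pi(S)/L+L^{-1/2}\big).$$
If $S\subseteq V_0$, the distance is at least $c\,\pi(S)/L-CL^{-1/2}$.

For the power law $\pi_i=a_ni^{-\gamma}$ of [OW, Theorem 3.1], with $0<\gamma<1$, $a_n\le1$ and $L\to\infty$, we may take $V_0=[n]$ and $\delta=1-2^{-\gamma}$. Hence $d_1,\dots,d_m$ are asymptotically independent if and only if $m=o(n)$.

The next theorem extends [OW, Theorem 4.1] and its sparse corollaries from one degree to the largest possible order of degrees.

**Theorem 3 (random weights).** Let $\xi_i$ be i.i.d. with a fixed positive Lipschitz density $f$ on $[0,1]$. Let $p_{ij}=\rho\xi_i\xi_j$ with $1/n\le\rho\le1$. Let $q$ be the unconditional law of $d_1$, and put $m_*=\sqrt{n/\rho}$. Then
$$d_{\rm TV}\big(\mathcal L(d_1,\dots,d_m),q^{\otimes m}\big)\le C_f\big(\sqrt{m/m_*}+n^{-1/4}\big).$$
If $m/m_*\to\infty$, this distance tends to $1$.

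When $f''$ is bounded, [OW] give $q$ with uniform relative error $O(1/(n\rho))$. Their normalised formula may therefore replace $q$ when $m=o(\min\{m_*,(n\rho)^2\})$.

**Method.** We replace a small fraction of the edges by independent Poisson half-edges, which essentially only removes the parity constraint. An edge acts on the degrees exactly like two half-edges. This gives linear relations among Fourier coefficients, from which we obtain the law of each degree given the previous ones. We borrow switchings from enumeration [MW1, LW], biased Fourier expansions from [O], and Charlier–Parseval expansions from [ZH].

## 2. Preliminaries

**Lemma 4.** There is $c_0>0$ such that, for every set $T$ of at most $c_0L$ pairs and every $u\in\mathbb R^n$,
$$\sum_{jk\notin T}v_{jk}(u_j+u_k)^2\ge c\sum_j\sigma_j^2u_j^2.\tag{1}$$
In particular $\Sigma$ is positive definite. Moreover $|\beta_{ij}|\le CL^{-2}$.

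*Proof.* Multiply $4u_i^2\le3[(u_i+u_j)^2+(u_i+u_k)^2+(u_j+u_k)^2]$ by $\pi_i\pi_j\pi_k$, and sum over $i\in[n]$ and $j,k\in V_0$. This gives
$$\sum_{i\in[n],\,j\in V_0}\pi_i\pi_j(u_i+u_j)^2\ge\tfrac49\delta^2L\sum_i\pi_iu_i^2.$$
Terms with $i=j$ or $ij\in T$ contribute at most $4(1+|T|)\sum_i\pi_iu_i^2$. So (H) gives (1). For $T=\emptyset$, the left side of (1) is $u^{\mathsf T}\Sigma u$.

Fix $i$, set $\beta_j=\beta_{ij}$ (zero for $j\ge i$), and let $B=\sum_j\pi_j|\beta_j|$. By Cauchy–Schwarz and (1),
$$B^2\le C\beta^{\mathsf T}\Sigma\beta=C\sigma_i^{-2}\sum_{j<i}v_{ij}\beta_j\le CB/L.$$
Thus $B\le C/L$. For $j<i$ we then have $\sigma_j^2\beta_j=v_{ij}/\sigma_i^2-\sum_{l\ne j}v_{jl}\beta_l=O(\pi_j/L)$. ∎

### The smoothed model

Put $t=64/\delta^3$. For $0\le s\le t$, use the edge probabilities $\tilde p_e=p_e-sv_e/L$. Add to each $d_i$ an independent Poisson variable $Z_i$ of mean $\zeta_i=s\sigma_i^2/L$. Call the resulting law $P_s$ and its marginals $Q_i^s$.

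The mean of $d_i$ is still $\lambda_i$, and $\tilde v_e:=\tilde p_e(1-\tilde p_e)=v_e(1+O(1/L))$. Unless stated otherwise, expectations and $L^2$ norms now refer to $P_s$.

For a bounded function $\phi$ on $\mathbb Z^n$, let
$$\Delta_j\phi(x)=\phi(x+\mathbf e_j)-\phi(x),\qquad \Delta_{jk}\phi(x)=\phi(x+\mathbf e_j+\mathbf e_k)-\phi(x).$$
For a set $T$ of pairs and a tuple $J$ of vertices, a subscript $T$ or $J$ denotes a product over its entries. Let $d^{-T}$ be $d$ with the edges in $T$ deleted, and define
$$\hat\phi(T;J)=\mathbb E\,\Delta_T\Delta_J\phi(d^{-T}).$$
We omit $J$ when it is empty. Parseval's identity for centred Bernoulli variables and Charlier polynomials reads
$$\mathbb E\,\phi(d)\psi(d)=\sum_T\sum_{b\ge0}\frac1{b!}\sum_{J\in[n]^b}\tilde v_T\,\zeta_J\,\hat\phi(T;J)\hat\psi(T;J).\tag{2}$$

A nonempty index $(T;J)$ has a nonzero coefficient for at most two of the functions $g_i(d_i)$. Hence, for any edge probabilities and any square-integrable $g_i$,
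$$\operatorname{Var}\sum_ig_i(d_i)\le2\sum_i\operatorname{Var}g_i(d_i).\tag{3}$$

Define
$$W_{a,b}(\phi)=\sum_{|T|=a}\sum_{J\in[n]^b}\tilde v_T\zeta_J\hat\phi(T;J)^2\le b!\,\|\phi\|^2,\qquad U_{a,b}=(L/s)^bW_{a,b}.$$
Thus $U_{a,b}$ is the same sum with $\sigma_j^2$ in place of $\zeta_j$.

### The basic identity

For $e=jk\notin T$ we have $\Delta_e=\Delta_j+\Delta_k+\Delta_j\Delta_k$. Also, for any $g$,
$$\mathbb Eg(d^{-T-e})=\mathbb Eg(d^{-T})-\tilde p_e\,\mathbb E\Delta_eg(d^{-T-e}).$$
Writing $JK$ for concatenation, we get
$$\hat\phi(T+e;J)=\sum_{K\in\{(j),(k),(j,k)\}}\big[\hat\phi(T;JK)-\tilde p_e\,\hat\phi(T+e;JK)\big].\tag{4}$$
If $\phi$ does not depend on coordinate $k$, only $K=(j)$ contributes.

Put $u_j(\phi)=\mathbb E\Delta_j\phi(d)$ and $r_{jk}(\phi)=\hat\phi(jk)-u_j(\phi)-u_k(\phi)$. Differentiating in the parameters gives
$$\frac{d}{ds}\mathbb E\phi(d)=-\frac1L\sum_ev_e\,r_e(\phi).\tag{5}$$

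Finally, let $\mathcal H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ be the Hellinger distance. Suppose a smooth path of discrete laws satisfies $|\frac d{ds}\mu_s(\psi)|\le K(s)\|\psi\|_{L^2(\mu_s)}$ for all bounded $\psi$. By duality $\|\frac d{ds}\sqrt{\mu_s}\|_2\le K(s)/2$, so its endpoints satisfy
$$\mathcal H\le\tfrac12\int K(s)\,ds.\tag{6}$$

## 3. Derivative estimates

**Lemma 5.** Let $L^{-1/2}\le s\le t$ and $\|\phi\|\le1$. Then $U_{a,b}(\phi)\le C(a+1)^{12}$ for all $a\ge0$ and $b\le4$. Also
$$\sum_ev_er_e(\phi)^2\le C/L,\qquad \sum_ev_e|r_e(\phi)|\le C\sqrt L.\tag{7}$$

*Proof.* Let $|T|=a\le c_0L$. Apply (1) to the vector $(\hat\phi(T;Jj))_j$, and use (4) to express $\hat\phi(T;Jj)+\hat\phi(T;Jk)$ through the other five terms. Sum over $T$ and $J$, using $p_{jk}\le C\sigma_j^2/L$ and $p_{jk}\le C\sigma_j^2\sigma_k^2/L^2$. The result is
$$U_{a,b+1}\le C(a+1)\big[U_{a+1,b}+L^{-2}U_{a,b+2}+L^{-1}U_{a+1,b+1}+L^{-2}U_{a+1,b+2}\big].$$
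Parseval gives $U_{a,b}\le b!\,L^{3b/2}$, and in particular $U_{a,0}\le1$. Induction on $r$ now gives
$$U_{a,b}\le C_{b,r}(a+1)^r\big(1+L^{(3b-r)/2}\big)\qquad(a\le c_0L-r,\ b\ge0).$$
Take $r=12$. For $a>c_0L-12$, the Parseval bound already suffices.

By (4) with $T$ and $J$ empty,
$$\sum_ev_er_e^2\le C\big(L^{-2}U_{0,2}+L^{-1}U_{1,1}+L^{-2}U_{1,2}\big)\le C/L.$$
Cauchy–Schwarz gives the second bound in (7). ∎

For fixed $i$, let $\psi_k=\mathbf 1\{d_i=k\}/\sqrt{Q_i^t(k)}$, with $k$ ranging over the support of $Q_i^t$.

**Lemma 6.**

(a) $\mathcal H(Q_i^t,Q_i)\le C\pi_i/L$.

(b) At $s=t$, $\sum_kW_{a,b}(\psi_k)\le C2^{a+b}b!$ for all $a,b$.

(c) At $s=t$, $\sum_k\sum_jv_{ij}r_{ij}(\psi_k)^2\le C\pi_i/L$.

*Proof.* Let $\psi$ depend only on coordinate $i$, and let $0<s\le t$. By (4), $r_{ij}(\psi)=-\tilde p_{ij}\hat\psi(ij;i)$. For $l\ne i,j$, (4) also gives
$$\hat\psi(ij;i)=\hat\psi(\{ij,il\})+\tilde p_{il}\,\hat\psi(\{ij,il\};i).$$
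Square this, multiply by $\tilde v_{ij}\tilde v_{il}$, and sum over $j\neq l$. We have $\sum_{l\ne j}\tilde v_{il}\ge\sigma_i^2/4$, $\tilde p_{il}^2\le C\zeta_i/s$ and $\tilde p_{ij}^2/\sigma_i^2\le C\pi_i/L$. Therefore
$$\sum_jv_{ij}r_{ij}(\psi)^2\le C\frac{\pi_i}L\big(W_{2,0}(\psi)+s^{-1}W_{2,1}(\psi)\big).\tag{8}$$
By (5) and Cauchy–Schwarz, $|\frac d{ds}\mathbb E\psi|\le C(\pi_i/L)s^{-1/2}\|\psi\|$. So (6) proves (a). Part (c) follows from (8) and (b).

For (b) we need two bounds on a sum $Y$ of independent Bernoulli and Poisson variables, with mean $\mu$ and variance $\tau^2$. Fourier inversion gives $\mathbb P(Y=k)\le C/(1+\tau)$. Next, the law of $Y$ is unimodal with a mode within $1$ of $\mu$ ([D], and a limit for the Poisson part). Chebyshev's inequality, applied to the integers between $(k+\mu)/2$ and $k$, gives
$$\mathbb P(Y=k)\le8\tau^2/|k-\mu|^3\qquad(|k-\mu|\ge4).$$

Obtain $d_i'$ by resampling each edge with probability $1/2$, thinning $Z_i$ by $1/2$, and adding an independent Poisson$(\zeta_i/2)$ variable. This operation multiplies each basis function of degree $a+b$ by $2^{-a-b}$. Hence
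$$\sum_k\sum_{a,b}\frac{2^{-a-b}}{b!}W_{a,b}(\psi_k)=\sum_k\mathbb P(d_i'=k\mid d_i=k).$$
Put $x=|k-\lambda_i|$. Given any original configuration with $d_i=k$, the variable $d_i'$ has the form $Y$, with $\mu=(k+\lambda_i)/2$ and $\sigma_i^2/4\le\tau^2\le\lambda_i+x$. The $k$th term is thus at most $C/(1+\sigma_i)$. For $x>8+\sigma_i$ it is also at most $C(\lambda_i+x)/x^3$. Since $\lambda_i\le C\sigma_i^2$, the sum is bounded. ∎

## 4. Smoothing only removes parity

Let $\nu$ put mass $\sigma_j^2/\sum_l\sigma_l^2\le C\pi_j/L$ on $\mathbf e_j$.

**Lemma 7.** $\|P*\nu*\nu-P\|_1\le C/L$.

*Proof.* We work in the original graph. Choose disjoint sets $V_1,\dots,V_4\subset V_0$, each of weight at least $\delta L/5$. Draw vertices $j,k$ independently according to $\nu$, and condition on $j\ne k$, at a cost $O(1/L)$. Draw $a,b,a',b'$ independently from $V_1,\dots,V_4$ with $j,k$ removed, with probabilities proportional to $\pi$. Each six-tuple has probability at most $C\prod_x(\pi_x/L)$.

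Let $I_e^+=A_e/p_e$ and $I_e^-=(1-A_e)/(1-p_e)$. If $e=xy$ meets $V_0$, both have mean one, $I_e^-\le C$, and $\mathbb E(I_e^+)^2\le C/(\pi_x\pi_y)$. Put
$$F=I^-_{ja}I^+_{ab}I^-_{bk},\qquad G=I^+_{ja}I^-_{ab}I^+_{bk},$$
and define $F',G'$ in the same way with $a',b'$. Switching along one such path adds $\mathbf e_j+\mathbf e_k$ to the degrees. So, for each six-tuple and $|\phi|\le1$,
$$\mathbb E\big[(F+F'-FF')\phi(d+\mathbf e_j+\mathbf e_k)\big]=\mathbb E\big[(G+G'-GF')\phi(d)\big].\tag{9}$$

Each of $F,F',G,G',GF'$ has mean one, and its pairs carrying $I^+$ form a matching. Take two independent draws of the vertices, and evaluate the two copies of one of these products on the same graph. Their covariance vanishes unless they share a pair. In any case it is at most $C\prod_x\pi_x^{-1}$ in absolute value, where $x$ ranges over the endpoints of pairs carrying $I^+$ in both copies. On averaging, each coincidence between the two draws therefore contributes a factor at most
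$$C\sum_x(\pi_x/L)^2\pi_x^{-1}=C/L.$$

With $j,k$ fixed, sharing a pair requires at least one coincidence. So the averages $\bar F,\bar F'$ over $a,b,a',b'$ have variance $O(1/L)$, and
$$\mathbb E\big|1-(\bar F+\bar F'-\bar F\bar F')\big|=\mathbb E\big|(1-\bar F)(1-\bar F')\big|\le C/L.$$
When all six vertices are averaged, sharing a pair requires two coincidences. So the averages of $G,G',GF'$ have variance $O(L^{-2})$. Averaging (9) proves the lemma. ∎

**Proposition 8.** $\|2\cdot\mathbf 1_{\mathcal E}P_t-P\|_1\le CL^{-1/2}$.

*Proof.* Let $s_0=L^{-1/2}$. By (5) and (7), $\|P_t-P_{s_0}\|_1\le CL^{-1/2}$.

In $P_{s_0}$, restore the original edge probabilities. The $\chi^2$-divergence between the two graph laws is $\prod_e(1+s_0^2v_e/L^2)-1\le C/L$. So this costs $O(L^{-1/2})$ in total variation.

What remains is the mixture of the laws $P*\nu^{*N}$, where $N$ is Poisson with mean of order $\sqrt L$. Its restriction to $\mathcal E$ consists of the terms with $N$ even. For these, Lemma 7 gives $\|P*\nu^{*N}-P\|_1\le CN/L$. Finally, $\mathbb P(N\text{ even})=\frac12+O(e^{-c\sqrt L})$. ∎

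## 5. One degree given the previous ones

From now on $s=t$. Write $X_i=d_i-\lambda_i$, $\theta_i=\theta_i(d)$, and $\tau_i^2=\operatorname{Var}d_i=\sigma_i^2(1+O(1/L))$. Let
$$\ell_i=P_t(d_i\mid d_{<i})/Q_i^t(d_i).$$
The subscript $\otimes$ refers to the product of the laws of $d_{<i}$ and $d_i$. This product has the same support as their joint law, because every $\zeta_j$ is positive.

**Proposition 9.** $\|\ell_i-1-\theta_iX_i\|_\otimes^2\le C\pi_i/L^2$.

*Proof.* Let $\mathcal S=\{ij:j<i\}$. For $\phi=\phi(d_{<i})$ and $\psi=\psi(d_i)$, identity (2) gives
$$\mathbb E_\otimes[\ell_i\phi\psi]=\sum_{a\ge0}\mathcal B_a(\phi,\psi),\qquad \mathcal B_a(\phi,\psi)=\sum_{T\subseteq\mathcal S,\,|T|=a}\tilde v_T\hat\phi(T)\hat\psi(T).$$
Give bilinear forms the Hilbert–Schmidt norm $\|\mathcal B\|_{\rm HS}^2=\sum_k\sup_{\|\phi\|\le1}\mathcal B(\phi,\psi_k)^2$. The form $\mathbb E_\otimes[K\phi\psi]$ has norm $\|K\|_\otimes$, and $\mathcal B_0$ corresponds to $K=1$. Assume $\|\phi\|\le1$ throughout.

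*Step 1: levels $a\ge2$.* Let
$$\alpha_a=\sup_\phi\sum_{T\subseteq\mathcal S,\,|T|=a}\tilde v_T\hat\phi(T)^2.$$
Fix $b\le a$. For each $T$, choose $B\subseteq T$ of size $b$, and let $J_B$ list the endpoints of $B$ other than $i$. Since $\phi$ ignores coordinate $i$, applying (4) to each pair in $B$ gives
$$\hat\phi(T)=\sum_{B'\subseteq B}(-1)^{|B'|}\tilde p_{B'}\,\hat\phi(T';J_B),\qquad T'=(T\setminus B)\cup B'.$$
Hence
$$\tilde v_T\hat\phi(T)^2\le2^b\,\tilde p_B\sum_{B'\subseteq B}\tilde v_{T'}\hat\phi(T';J_B)^2.$$
The index $(T';J_B)$ determines $T$ and $B'$, so no index is repeated when we sum over $T$.

First take $b=\min(a,4)$, and use $\tilde p_{ij}\le C(\pi_i/L)\sigma_j^2$ and Lemma 5. Then take $b=a$, and use (2) and $\tilde p_{ij}\le\zeta_j/32$, which holds by the choice of $t$. We get
$$\alpha_a\le C(a+1)^{12}(\pi_i/L)^{\min(a,4)},\qquad \alpha_a\le16^{-a}.$$
For $a\ge4$ take the geometric mean of these bounds. Thus $\alpha_a\le C(a+1)^64^{-a}(\pi_i/L)^2$ for every $a\ge2$. By Cauchy–Schwarz and Lemma 6(b), $\|\mathcal B_a\|_{\rm HS}^2\le C2^a\alpha_a$. It follows that
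$$\sum_{a\ge2}\|\mathcal B_a\|_{\rm HS}\le C\pi_i/L.$$

*Step 2: level one is nearly of rank one.* Put $\bar u(\psi)=\mathbb E[X_i\psi]/\tau_i^2$. By (2), this is the weighted mean of the numbers $\hat\psi(ij)$, $j\ne i$, with weights $\tilde v_{ij}$, and of $u_i(\psi)$, with weight $\zeta_i$. A weighted mean minimises the weighted sum of squared deviations, so
$$\sum_j\tilde v_{ij}\big(\hat\psi(ij)-\bar u(\psi)\big)^2\le\sum_j\tilde v_{ij}r_{ij}(\psi)^2.$$
By Lemma 6(c) and $\alpha_1\le C\pi_i/L$, the form $\mathcal B_1$ is within $C\pi_i/L$ in norm of
$$\bar u(\psi)\sum_{j<i}\tilde v_{ij}\hat\phi(ij).$$
The kernel $\theta_iX_i$ corresponds to the form $\bar u(\psi)\tau_i^2\mathbb E[\theta_i\phi]$. Since $\sum_k\bar u(\psi_k)^2=\tau_i^{-2}\le C/(\pi_iL)$, it remains to prove
$$\sum_{j<i}\tilde v_{ij}\hat\phi(ij)=\tau_i^2\,\mathbb E[\theta_i\phi]+O(\pi_iL^{-1/2}).\tag{10}$$

*Step 3: proof of (10).* Write $u_j=u_j(\phi)$, which vanishes for $j\ge i$. Lemma 5 gives $\sum_j\sigma_j^2u_j^2\le C$. Hence $\sum_j\sigma_j^2|u_j|\le CL$ and $\sum_jv_{ij}|u_j|\le C\pi_i$.

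Two applications of (4) give
$$\hat\phi(ij)=u_j-\tilde p_{ij}\hat\phi(\emptyset;j,j)+\tilde p_{ij}^2\hat\phi(ij;j,j).$$
By Cauchy–Schwarz,
$$\sum_{j<i}\tilde v_{ij}|\hat\phi(ij)-u_j|\le C\Big(\sum_j\frac{\tilde v_{ij}\tilde p_{ij}^2}{\sigma_j^4}\Big)^{1/2}(U_{0,2}+U_{1,2})^{1/2}\le C\pi_iL^{-1/2}.$$
So the left side of (10) equals $\sum_{j<i}v_{ij}u_j+O(\pi_iL^{-1/2})$.

For the right side, let $\beta$ be as in the proof of Lemma 4. By (2), (7) and $|\beta_j|\le CL^{-2}$,
$$\mathbb E[\theta_i\phi]=\sum_{jk}\tilde v_{jk}(\beta_j+\beta_k)\hat\phi(jk)+\sum_j\zeta_j\beta_ju_j=\beta^{\mathsf T}\Sigma u+O(L^{-3/2}).$$
By the definition of $\beta$, $\beta^{\mathsf T}\Sigma u=\sigma_i^{-2}\sum_{j<i}v_{ij}u_j$. Multiplying by $\tau_i^2$ proves (10). ∎

## 6. Proofs of Theorems 1 and 2

### Theorem 1(a) and (b)

Call $Y$ *negligible* if $\mathbb E\min(1,|Y|)\le CL^{-1/2}$ under $P_t$. We allow $Y$ to be infinite or undefined on an event of probability $O(L^{-1/2})$. A sum of boundedly many negligible variables is negligible. By Taylor's theorem, if $\sum g_i$ and $\sum g_i^2$ are negligible, so is $\sum\log(1+g_i)$.

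Put $z_i=X_i/\sigma_i$, $y_i=\sigma_i\theta_i$, $x_i=y_iz_i$, and
$$h_i=\frac{|1+x_i/2|}{\sqrt{1+y_i^2/4}}.$$
Then $P_t(d)=\prod_iQ_i^t(d_i)\ell_i$ and $P^*(d)=\prod_iQ_i(d_i)h_i^2$.

*Moments.* Let $N_i=|X_i|+\sigma_i$ and $w_i=(|\theta_i|+1/L)N_i$. Under both the joint and the product law,
$$\mathbb Ew_i^r\le C\pi_iL^{-r/2}\qquad(r=2,3,4).\tag{11}$$
Indeed, Rosenthal's inequality and Lemma 4 give $\mathbb E|\theta_i|^r\le CL^{-r}$ and $\mathbb EN_i^r\le C(\sigma_i^2+\sigma_i^r)\le C\pi_iL^{r/2}$ for $2\le r\le8$. This proves (11) for the product law.

For the joint law, split off from $\theta_i$ the centred contribution of the edges at $i$. It is at most $C(N_i+L)/L^2$ in absolute value. The remainder is independent of $d_i$ and obeys the same moment bounds as $\theta_i$. This proves (11).

*Replacing $Q_i^t$ by $Q_i$.* Let $g_i=\sqrt{Q_i(d_i)/Q_i^t(d_i)}-1$. Then $\mathbb Eg_i^2=-2\mathbb Eg_i=\mathcal H^2(Q_i^t,Q_i)$. By Lemma 6(a), these numbers sum to $O(1/L)$. Together with (3), this shows that $\sum\log(Q_i/Q_i^t)(d_i)$ is negligible.

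*Replacing $\ell_i$ by $h_i^2$.* Whenever $1+x+R\ge0$,
$$|\sqrt{1+x+R}-1-x/2|\le C(|R|+x^2),$$
as one sees by treating $|x|\le1/2$ and $|x|>1/2$ separately. Hence
$$|\sqrt{\ell_i}-h_i|\le C\big(|\ell_i-1-x_i|+w_i^2\big).$$
Now let $g_i=h_i/\sqrt{\ell_i}-1$. Proposition 9 and (11) give $\mathbb Eg_i^2=\|\sqrt{\ell_i}-h_i\|_\otimes^2\le C\pi_i/L^2$. Also $\mathbb E[(1+g_i)^2\mid d_{<i}]=1+O(y_i^2/L)$, so
$$\mathbb E[g_i\mid d_{<i}]=-\tfrac12\mathbb E[g_i^2\mid d_{<i}]+O(y_i^2/L).$$
The predictable part of $\sum g_i$ is thus $O(1/L)$ in $L^1$. Its martingale part is $O(L^{-1/2})$ in $L^2$. So $\sum\log(h_i^2/\ell_i)$ is negligible.

*Replacing $\prod h_i^2$ by $\Lambda$.* Let $\eta_i=\sum_{j<i}v_{ij}\beta_{ij}\in[0,C\pi_i/L]$. Under $N(0,\Sigma)$, the conditional law of $z_i$ given the earlier coordinates is $N(y_i,1-\eta_i)$. Hence $\Lambda=\prod_i\Lambda_i$, where
$$\log\Lambda_i=-\tfrac12\log(1-\eta_i)+\frac{z_i^2}2-\frac{(z_i-y_i)^2}{2(1-\eta_i)}.$$
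The quantities $|x_i|$, $|y_i|$ and $\sqrt{\eta_i}(1+|z_i|)$ are all $O(w_i)$. By (11), $\max_iw_i\le1$ except with probability $O(1/L)$. On that event,
$$\log h_i^2=x_i-\tfrac14x_i^2-\tfrac14y_i^2+O(w_i^3),$$
$$\log\Lambda_i=x_i-\tfrac12y_i^2-\tfrac12\eta_i(z_i^2-1)+O(w_i^3).$$
Their difference is $M_i+O(w_i^3+w_i^2/L)$, where
$$M_i=(\eta_i/2-y_i^2/4)(z_i^2-\tau_i^2/\sigma_i^2).$$
The error terms have negligible sum by (11). Since $|M_i|\le Cw_i^2$, the martingale part of $\sum M_i$ is $O(L^{-1/2})$ in $L^2$. Under the product law, $M_i$ has mean zero given $d_{<i}$. Therefore
$$\mathbb E\big|\mathbb E[M_i\mid d_{<i}]\big|\le\|M_i\|_\otimes\|\ell_i-1\|_\otimes\le C\pi_iL^{-3/2}.$$
Summing over $i$ shows that $\log(\prod_ih_i^2/\Lambda)$ is negligible.

*Conclusion.* For both $R=P^*$ and $R=\Lambda\prod_iQ_i$, we have shown that $\log(R/P_t)(d)$ is negligible. Thus
$$\sum_k\min\{P_t(k),|P_t(k)-R(k)|\}\le CL^{-1/2}.\tag{12}$$
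Restrict (12) to $\mathcal E$ and multiply by $2$. The map $x\mapsto\min\{x,|x-y|\}$ is $1$-Lipschitz, so Proposition 8 gives (a).

For $R=P^*$, (12) bounds $\sum_k(P_t-P^*)_+=d_{\rm TV}(P_t,P^*)$. Proposition 8 then gives $\|2\cdot\mathbf 1_{\mathcal E}P^*-P\|_1\le CL^{-1/2}$, and normalising proves (b). ∎

### Theorem 1(c)

Let $4\mid n$, and take orthogonal vectors $a,a'\in\{\pm1\}^n$, each with sum zero. Let $p_{ij}=1/3$ if $a_i=a_j$, and $p_{ij}=2/3$ otherwise. Define $p'$ in the same way from $a'$. Both models satisfy (H) with $\pi_i=1$ and $L=n$, and they have the same marginals and covariance matrix. The centred edge variables all have variance $2/9$ and third moment $\pm2/27$.

For a small constant $\varepsilon>0$, put
$$F=n^{-1}\sum_ia_iX_i,\qquad G=n^{-3/2}\sum_ia_iX_i^2,\qquad \phi=\sin(\varepsilon F)\sin(\varepsilon G).$$
We use Lindeberg's method. Replace the centred edge variables one at a time, and expand $\phi$ to third order about zero in the variable being replaced. In every intermediate model, $F$ and $G$ have bounded second moments by (3), and $X_i/\sqrt n$ has bounded fourth moment.

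For $e=ij$,
$$\partial_eF=\frac{a_i+a_j}n,\qquad \partial_eG=\frac{2(a_iX_i+a_jX_j)}{n^{3/2}},\qquad \partial_e^2G=\frac{2(a_i+a_j)}{n^{3/2}}.$$
So the fourth-order remainder has expectation $O(n^{-3})$, and
$$\mathbb E\,\partial_e^3\phi=3\,\partial_e^2G\;\mathbb E\big[\phi_{FG}\,\partial_eF+\phi_{GG}\,\partial_eG\big]+O(n^{-3}).$$
This is $O(n^{-3})$ if $a_i\ne a_j$. If $a_i=a_j$, it equals $24n^{-5/2}(\varepsilon^2+O(\varepsilon^3))+O(n^{-3})$, because $\mathbb E\phi_{FG}=\varepsilon^2+O(\varepsilon^4)$ and $|\phi_{GG}|\le\varepsilon^3|F|$.

Among the pairs with $a_i=a_j$, exactly $n^2/8$ change their third moment, all in the same direction. The expectations of $\phi$ in the two models therefore differ by at least $cn^{-1/2}$. Since $|\phi|\le1$, this proves (c). ∎

### Theorem 2

For the upper bound we may assume $\pi(S)\le L/2$, and relabel so that $S=[m]$. Lemma 4 and (3) give $\mathbb E\theta_i^2\le C\pi(S)/L^3$ for $i\le m$. By the chain rule and Proposition 9,
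$$\mathrm{KL}\Big((P_t)_S\,\Big\|\,\bigotimes_{i\le m}Q_i^t\Big)\le\sum_{i\le m}\|\ell_i-1\|_\otimes^2\le C\Big(\frac{\pi(S)^2}{L^2}+\frac1L\Big).$$
The Poisson variables outside $S$ randomise the parity. So the $S$-marginals of $P_t$ and of $2\cdot\mathbf 1_{\mathcal E}P_t$ differ by at most $\exp(-2\sum_{j\notin S}\zeta_j)\le e^{-cL}$. Pinsker's inequality, Proposition 8 and Lemma 6(a) now give the upper bound.

For the lower bound we may assume $\pi(S)\ge2$. The sum $\sum_{i\in S}d_i$ has the same mean under $P$ and under $\bigotimes Q_i$. The ratio of its two variances is
$$1+\frac{\sum_{i,j\in S,\,i\ne j}v_{ij}}{\sum_{i\in S}\sigma_i^2}\in\big[1+c\,\pi(S)/L,\ 2\big].$$
Under each law it is a sum of independent variables bounded by $2$, with variance at least $cL$. The Berry–Esseen theorem gives the claim. ∎

## 7. Proof of Theorem 3

**Lemma 10.** Consider two sums of independent Bernoulli variables with parameters $p_j,p_j'\le\bar p$. If both have variance at least $\sigma^2$, their laws satisfy
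$$\mathcal H^2\le C\sigma^{-2}\Big[\Big(\sum_j(p_j'-p_j)\Big)^2+\bar p^2\sum_j|p_j'-p_j|\Big].$$

*Proof.* Interpolate linearly over $s\in[0,1]$, with $\dot p_j=p_j'-p_j$. The individual variances satisfy $v_j\ge\frac12\min(s,1-s)|\dot p_j|$, and by concavity $V=\sum_jv_j\ge\sigma^2$.

Let $\|\psi\|\le1$, define its Fourier coefficients as in Section 2, and put $\bar u=V^{-1}\sum_jv_j\hat\psi(j)$. Conditioning on the $j$th and $l$th summands gives
$$\hat\psi(j)-\hat\psi(l)=(p_l(s)-p_j(s))\,\hat\psi(\{j,l\}).$$
Parseval yields $|\bar u|\le1/\sigma$ and
$$\sum_jv_j(\hat\psi(j)-\bar u)^2=V^{-1}\sum_{j<l}v_jv_l(\hat\psi(j)-\hat\psi(l))^2\le\bar p^2/\sigma^2.$$
Since $\frac d{ds}\mathbb E\psi=\sum_j\dot p_j\hat\psi(j)$, we obtain
$$\Big|\frac d{ds}\mathbb E\psi\Big|\le\frac{|\sum_j\dot p_j|}\sigma+\frac{\bar p}\sigma\Big(\frac{2\sum_j|\dot p_j|}{\min(s,1-s)}\Big)^{1/2}.$$
Apply (6). ∎

Constants now depend on $f$, and expectations refer to the model of Theorem 3. Let $\mu=\mathbb E\xi_1$ and $h=(n\rho)^{-1/2}\in[n^{-1/2},1]$, so that $m_*=nh$.

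If $g$ is a piecewise smooth bijection of $[0,1]$ with $\frac12\le g'\le\frac32$, then
$$\mathcal H^2\big(\mathcal L(g(\xi_1)),\mathcal L(\xi_1)\big)=\int\big(\sqrt f-\sqrt{(f\circ g)g'}\big)^2\le C\int(g'-1)^2.\tag{13}$$
Here we used that $\sqrt f$ is Lipschitz and that $|g(w)-w|\le\|g'-1\|_2$.

### Upper bound

We may assume $m\le m_*$. Define $\varepsilon$ by $(1+\varepsilon)n\mu=m\mu+\sum_{j>m}\xi_j$. Except with probability $O(e^{-cn})$, we have $|\varepsilon|\le1/4$ and at least $cn$ of the $\xi_j$ lie in $[1/4,1/2]$. The exceptional event is absorbed in all the bounds below.

On the good event, (H) holds with $\pi_i=\sqrt\rho\,\xi_i$ and $V_0=\{j:\xi_j\le1/2\}$, and $L\asymp n\sqrt\rho\ge\sqrt n$. Let $Q_i$ be the law of $d_i$ given $\xi$. By Theorem 2, $\mathcal L(d_1,\dots,d_m)$ is within $C(m/n+n^{-1/4})$ of
$$\Gamma_m=\mathbb E\bigotimes_{i\le m}Q_i.$$

Let $y_j^*$ be the $j/n$ quantile of $f$. Let $B(w)$ be the law of a sum of independent Bernoulli$(\rho wy_j^*)$ variables, $j\le n$, and put $\tilde q=\mathbb EB(\xi_1)$.

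We absorb the common fluctuation $\varepsilon$ into the first $m$ weights. Put $h'=h/4+2|\varepsilon|$. Let $g(w)=(1+\varepsilon)w$ on $[0,1-h']$, continued linearly to $g(1)=1$. Then $\frac12\le g'\le\frac32$, $|g(w)-w|\le|\varepsilon|w$, and $\int(g'-1)^2\le C\varepsilon^2/h$.

Fix $i\le m$. Let $y$ be the vector $\xi$ with its $i$th entry replaced by zero, sorted increasingly, and let $\bar y$ be its average. Apply Lemma 10 with $\sigma^2=cn\rho\xi_i$ and $\bar p=2\rho\xi_i$. Since the average of $y^*$ is $\mu+O(1/n)$,
$$\mathcal H^2\big(Q_i,B(g(\xi_i))\big)\le\frac C{h^2}\Big[\big(\bar y-(1+\varepsilon)\mu\big)^2+\varepsilon^2\mathbf 1_{\{\xi_i>1-h'\}}+n^{-2}\Big]+C\rho^2\Big(\frac{\|y-y^*\|_1}n+|\varepsilon|\Big).$$
The first two terms in brackets have expectations $O(m/n^2)$ and $O(\mathbb E\varepsilon^2h')=O(h/n)$. The quantity $\|y-y^*\|_1/n$ is the $L^1$ distance between the two empirical distribution functions, so its expectation is $O(n^{-1/2})$. The right side therefore has expectation $O(1/m_*)$.

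Given $(\xi_j)_{j>m}$, the variables $g(\xi_i)$, $i\le m$, are independent. By (13), replacing one of them by $\xi_i$ costs $O(\varepsilon^2/h)$ in $\mathcal H^2$, which again has expectation $O(1/m_*)$. Convexity of $\mathcal H^2$ and its subadditivity on products give
$$\mathcal H^2(\Gamma_m,\tilde q^{\otimes m})\le Cm/m_*.$$
The case $m=1$ says that $\mathcal H^2(q,\tilde q)\le C/m_*$. Hence $\mathcal H^2(\Gamma_m,q^{\otimes m})\le Cm/m_*$, which proves the upper bound.

### Lower bound

Suppose $m/m_*\to\infty$. Then $h\to0$, $mh\to\infty$, and $\sqrt{mh}=o(m/\sqrt n)$. Discarding coordinates, we may assume $m\le n/2$. We use a statistic that is sensitive to the upper cutoff of the degree distribution:
$$Y_i=e^{-\mu/h}(1+h)^{d_i},\qquad S=\sum_{i\le m}Y_i.$$
Given $\xi_1$, the degree $d_1$ is Binomial$(n-1,\rho\mu\xi_1)$. Thus $\mathbb E[Y_1^2\mid\xi_1]\le e^{1-2\mu(1-\xi_1)/h}$, and $\mathbb EY_1^2\le Ch$.

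Under $q^{\otimes m}$, it follows that $S=m\mathbb EY_1+O_P(\sqrt{mh})$. In the graph, (3) applied conditionally on $\xi$ gives $S=\Phi(\xi)+O_P(\sqrt{mh})$, where
$$\Phi=\sum_{i\le m}\Phi_i,\qquad \Phi_i(\xi)=e^{-\mu/h}\prod_{j\ne i}(1+h\rho\xi_i\xi_j).$$
It therefore suffices to show that $\mathbb P(\Phi(\xi)\in I)\to0$ for all deterministic intervals $I$ of length $o(m/\sqrt n)$.

For $u\in[0,1]$, let $\xi_j^u=\xi_j+un^{-1/2}\xi_j(1-\xi_j)$ for $j>m$, and leave the other weights unchanged. By (13), the laws of $\xi^u$ and $\xi$ are within $Cu$ in total variation. With probability $1-o(1)$ we have $\sum_{j>m}\xi_j(1-\xi_j)\ge cn$, and then, for all $u$,
$$\frac d{du}\Phi(\xi^u)\ge c\sqrt\rho\sum_{i\le m}\xi_i\Phi_i(\xi).$$

With probability $1-o(1)$, at least $cmh$ indices $i\le m$ have $\xi_i\ge1-h$. For these, $\log(1+x)\ge x-x^2/2$ gives
$$\log\Phi_i(\xi)\ge-3-|\bar\xi-\mu|/h,$$
where $\bar\xi$ is the average weight, so that $|\bar\xi-\mu|/h=O_P(1)$.

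Fix $\eta\in(0,1)$. With probability at least $1-\eta$, the derivative is thus at least $c_\eta\sqrt\rho\,mh=c_\eta m/\sqrt n$ for all $u$. On that event, $\{u:\Phi(\xi^u)\in I\}$ has length $o(1)$. Therefore
$$\mathbb P(\Phi(\xi)\in I)\le C\eta+\frac1\eta\int_0^\eta\mathbb P(\Phi(\xi^u)\in I)\,du\le(C+1)\eta+o(1).$$
Letting $\eta\to0$ completes the proof. ∎

## References

[BH] A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, *Random Structures Algorithms* 42 (2013).

[D] J. N. Darroch, On the distribution of the number of successes in independent trials, *Ann. Math. Statist.* 35 (1964).

[DDS] J.-F. Delmas, J.-S. Dhersin and M. Sciauveau, Asymptotic for the cumulative distribution function of the degrees and homomorphism densities for random graphs sampled from a graphon, arXiv:1807.09989.

[GW] P. Gao and N. Wormald, Enumeration of graphs with a heavy-tailed degree sequence, *Adv. Math.* 287 (2016).

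[IM] M. Isaev and B. D. McKay, Asymptotic enumeration of graph factors by cumulant expansion, arXiv:2508.18731.

[LL] R. Lunde and S. N. Lahiri, Uniform central limit theorems for degree distributions of sparse graphon models, arXiv:2611.06892.

[LW] A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, *J. Eur. Math. Soc.* 26 (2024).

[M] B. Mehrdad, Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density, arXiv:2611.02191.

[MW1] B. D. McKay and N. C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, *Combinatorica* 11 (1991).

[MW2] B. D. McKay and N. C. Wormald, The degree sequence of a random graph. I. The models, *Random Structures Algorithms* 11 (1997).

[O] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

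[OW] S. C. Olhede and P. J. Wolfe, Degree-based network models, arXiv preprint, 2012.

[ZH] V. Zacharovas and H.-K. Hwang, A Charlier–Parseval approach to Poisson approximation and its applications, *Lith. Math. J.* 50 (2010).

[ZXR] X. Zhu, W. Xu and G. Reinert, Approximating distributions on vertex degrees in random hypergraphs via Stein's method, arXiv:2611.04705.
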